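# Cacti act on the Taylor tower of framed long knots: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koytcheff and Zhang proved that projective spineless cacti act on each stage of the Taylor tower for framed long knots, compatibly with Budney's little 2-cubes action. We give a short proof, for the same operad and the same model of the tower. It rests on two observations. The cactus action is pointwise multiplication in a group. Every cactus is a limit of reparametrized little intervals, and the approximations of a given accuracy form a convex set.

## 1. Introduction

Budney [B1, B2] made the little 2-cubes operad act on the space $\mathcal K$ of framed long knots. Sinha [Si1, Si2] and Salvatore [Sa1] modelled the Taylor tower by configuration spaces. Using McClure–Smith [MS], they obtained $E_2$-actions on its limit. Turchin [T] doubly delooped the finite stages. Budney, Conant, Koytcheff and Sinha [BCKS] gave the stages a homotopy commutative product compatible with connected sum.

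Koytcheff and Zhang [KZ] then constructed a cactus action on every stage and compared it with Budney's action in every arity. Theirs is the only proof of this comparison that I know. The later comparison of Salvatore and Turchin [ST] concerns smoothing theory rather than the tower.

### Definitions

Fix $d\ge3$. Let $I=[-1,1]$, let $e$ be the first basis vector of $\mathbb R^d$, and identify $\mathbb R$ with the axis $\mathbb Re$. The group $G=GL_d(\mathbb R)$ acts on $S^{d-1}$ by $A\cdot u=Au/|Au|$. Put
$$\operatorname{dir}(x,y)=\frac{y-x}{|y-x|},\qquad \theta(x)=\frac{x}{1+|x|}.$$
The map $\theta$ identifies $\mathbb R^d$ with the open unit ball, and $[-\infty,\infty]$ with $I$. Nondecreasing maps of $I$ act coordinatewise on $\Delta^n=\{-1\le t_1\le\dots\le t_n\le1\}$.

**Knots and intervals.** The space $\mathcal K$ consists of the smooth self-embeddings of $\mathbb R\times D^{d-1}$ that are the identity for $|x_1|\ge1$. A *little interval* is an increasing affine map $L:\mathbb R\to\mathbb R$ with $L(I)\subset I$.

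A point $[L,\prec]$ of Budney's space $\mathrm{Ov}(m)$ consists of little intervals $L_1,\dots,L_m$ and a linear "height" order $\prec$ on the labels. Two orders are identified if they differ only on pairs of intervals with disjoint interiors. Budney's action is
$$\beta([L,\prec];f_1,\dots,f_m)=\prod_k\,(L_k\times\mathrm{id})\,f_k\,(L_k\times\mathrm{id})^{-1}.\tag{1}$$
Here and below, factors are written from left to right in the order $\prec$, as in [KZ]. The cubes act through the projection $\mathcal C_2(m)\to\mathrm{Ov}(m)$.

**Cacti** [Sa2, §4]. A point of $\mathrm{PCact}(m)$, $m\ge1$, is a partition of $I$ into finitely many intervals labelled by $1,\dots,m$. Every label must occur, and no subsequence $i,j,i,j$ with $i\ne j$ may occur. Let $c_k:I\to I$ be the nondecreasing surjection with one constant slope on the part labelled $k$ and slope zero elsewhere. We identify the cactus with $c=(c_1,\dots,c_m)$, in the uniform topology. The composite $c\circ_i c'$ replaces $c_i$ by the list of maps $c'_j\circ c_i$. The subspace $\mathrm{Cact}^1(m)$ consists of the cacti in which each label has total length $2/m$.

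Given a point of $\mathrm{Ov}(m)$, label each point of $I$ by the highest interval containing it. The space $\mathrm{Ov}^1(m)$ of *normalized overlapping intervals* is the subspace where each label receives total length $2/m$. (This is the description in [KZ, Remark 5.5].) If $i$ is higher than $j$, the pattern $i,j,i$ cannot occur. So this view from above is a continuous map
$$p:\mathrm{Ov}^1(m)\to\mathrm{Cact}^1(m)\subset\mathrm{PCact}(m).$$

**The tower.** Let $C_n\subset(S^{d-1})^{\binom n2}$ be the closure of the set of tuples $(\operatorname{dir}(x_a,x_b))_{a<b}$, for distinct points $x_1,\dots,x_n\in\mathbb R^d$. A point $(u,A)\in C_n\times G^n$ has *directions* $u_{ab}$ and *frames* $A_a$. The *blocks* of $t\in\Delta^n$ are the level sets of $a\mapsto t_a$. Call $(u,A)$ *$t$-aligned* if:

* **(A1)** for $a<b$ in the same block, $A_a=A_b$ and $u_{ab}=A_a\cdot e$;
* **(A2)** for $a<b$ in different blocks, $u_{ab}$ depends only on the two blocks;
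* **(A3)** if $t_a=\pm1$, then $A_a=1$ and every direction involving the index $a$ is $e$.

Let $T_n$ be the space of continuous maps $\varphi:\Delta^n\to C_n\times G^n$ such that each $\varphi(t)$ is $t$-aligned. The projection $T_n\to T_{n-1}$ sets $t_n=1$ and deletes the index $n$. Conditions (A1)–(A3) are the coface conditions written out. Thus $T_n$ is the standard model $\widetilde{AM}{}^{fr}_n$ of the $n$th Taylor stage used in [KZ]; see [Si2; Sa1; BCKS, §3].

The evaluation map $\mathrm{ev}:\mathcal K\to T_n$ is the Gauss map. For $t$ in the interior of $\Delta^n$, put $x_a=\theta^{-1}(t_a)$ and
$$\mathrm{ev}(f)(t)=\big(\operatorname{dir}(fx_a,fx_b),\ Df(x_a)\big).$$
Extend to $\Delta^n$ by continuity. The version in [KZ] uses another homeomorphism $I\cong[-\infty,\infty]$ and applies Gram–Schmidt to the frames. It is homotopic to ours, since the Gram–Schmidt homotopy preserves $A\cdot e$.

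### The theorem

**Theorem** ([KZ, Theorems A, B, 6.1 and 6.4]). *Let $n\ge0$ and $m\ge1$.*

**(a)** *There is an action $\alpha$ of $\mathrm{PCact}$ on $T_n$, and the projections of the tower are maps of $\mathrm{PCact}$-algebras.*

**(b)** *The inclusion $\mathrm{Ov}^1(m)\to\mathrm{Ov}(m)$ and the map $p:\mathrm{Ov}^1(m)\to\mathrm{PCact}(m)$ are $\Sigma_m$-equivariant homotopy equivalences.*

**(c)** *The two maps $\mathrm{Ov}^1(m)\times_{\Sigma_m}\mathcal K^m\to T_n$ given by*
$$\mathrm{ev}\,\beta(x;f_1,\dots,f_m)\qquad\text{and}\qquad\alpha(p(x);\mathrm{ev}f_1,\dots,\mathrm{ev}f_m)$$
*are homotopic. Consequently $\mathrm{ev}_*$ preserves the product, the Browder bracket and the Dyer–Lashof operations.*

### What is new

The statement is due to Koytcheff and Zhang. The proof is new in three respects.

1. The action is a product in a group (§2). This removes the trees, the bookkeeping of faces and the case analysis for continuity.
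2. The comparison is one limit along a family of intervals obtained by convexity (§§3–4). The limit is exactly the cactus action, so no frames or parametrizations need correcting afterwards. The idea of shrinking knots to infinitesimal size comes from [BCKS, KZ].
3. The fibres of $p$ contract along straight lines (§5). This replaces a cell decomposition of $\mathrm{Ov}^1(m)$ and a double induction.

No result of [KZ] is used. The classical facts needed for (b) are stated in §5.

## 2. The action is a product

The *support* of the $k$th lobe of a cactus $c$ is the open interval $J_k=\{t:|c_k(t)|<1\}$. Since $i,j,i,j$ is forbidden, two supports are either disjoint or nested. If $J_j\subsetneq J_k$, then $c_k$ is constant on $J_j$.

Call a linear order $\prec$ on the labels *admissible* for $c$ if
$$k\prec j\ \Longrightarrow\ c_k\text{ is constant on }J_j.$$
Equivalently, the larger of two nested supports comes first. So admissible orders exist, and any two differ only on pairs with disjoint supports. The cacti admitting a given order form a closed set, because the condition says that
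$$(c_k(s)-c_k(t))\,(1-c_j(s)^2)\,(1-c_j(t)^2)=0\quad\text{for all }s,t\text{ and all }k\prec j.$$

Let $V$ be the free abelian group on the set $S^{d-1}$, with its $G$-action. Let $\Gamma=\prod_{a=1}^n(V^{n-a}\rtimes G)$. Its elements are tuples $((v_{ab})_{a<b},(A_a))$, with product
$$(v,A)(v',A')=(v_{ab}+A_av'_{ab},\ A_aA'_a).$$
Regard $(S^{d-1})^{\binom n2}\times G^n$ as a subset of $\Gamma$ by setting $v_{ab}=[u_{ab}]-[e]$. We put no topology on $\Gamma$. Define
$$\boxed{\ \alpha(c;\varphi_1,\dots,\varphi_m)(t)=\prod_k\varphi_k(c_kt)\ }\tag{2}$$
with the product taken in an admissible order.

The choice of order does not matter. Indeed, suppose that $J_j$ and $J_k$ are disjoint. For each $a$, one of $c_j(t_a)$ and $c_k(t_a)$ is $\pm1$. By (A3), one of $\varphi_j(c_jt)$ and $\varphi_k(c_kt)$ is then trivial in the $a$th factor of $\Gamma$. So they commute.

**Lemma 1.** *Suppose $1\prec\dots\prec m$ is admissible, and write $g_k=\varphi_k(c_kt)=(u^k,A^k)$. Then $g_k\cdots g_m$ is a $t$-aligned point $(w^k,B^k)$ of $C_n\times G^n$. Starting from $w^{m+1}_{ab}=e$ and $B^{m+1}_a=1$, it is given by*
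$$B^k_a=A^k_aB^{k+1}_a,\qquad w^k_{ab}=\begin{cases}A^k_a\cdot w^{k+1}_{ab}&\text{if }c_k(t_a)=c_k(t_b),\\ u^k_{ab}&\text{if }c_k(t_a)<c_k(t_b).\end{cases}\tag{3}$$

*Proof.* Use downward induction on $k$. The $ab$-coordinate of $g_k\,(w^{k+1},B^{k+1})$ is
$$\big([u^k_{ab}]+[A^k_a\cdot w^{k+1}_{ab}]-[A^k_a\cdot e]\big)-[e].$$
If $c_k(t_a)=c_k(t_b)$, the first and third terms cancel by (A1). Otherwise no $J_j$ with $j>k$ contains both $t_a$ and $t_b$. By (A3), all later factors then have $ab$-coordinate zero. So $w^{k+1}_{ab}=e$, and the second and third terms cancel. This proves (3).

Choose configurations $(X_a)$ and $(Y_a)$ whose directions are close to $u^k$ and $w^{k+1}$. Let $\bar a$ be the first index in the block of $c_kt$ containing $a$. For small $\varepsilon>0$, the points $X_{\bar a}+\varepsilon A^k_aY_a$ are distinct. By (A1), (A2) and (3), their directions are close to $w^k$. Hence $w^k\in C_n$.

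Finally, a $c_kt$-aligned point is $t$-aligned. The formula for the product shows that (A1)–(A3), for fixed $t$, are preserved by multiplication. ∎

**Proof of (a).** Both cases of (3) satisfy the single equation
$$w^k_{ab}=u^k_{ab}+A^k_a\cdot w^{k+1}_{ab}-A^k_a\cdot e\quad\text{in }\mathbb R^d.$$
So (2) is continuous in $(c,\varphi,t)$ wherever a given order is admissible. These sets form a finite closed cover. Thus $\alpha$ is a continuous map to $T_n$.

The unit and symmetry axioms are clear. To get an admissible order for $c\circ_ic'$, substitute one for $c'$ in place of $i$ in one for $c$. The $i$th factor of (2) is then replaced by
$$\prod_j\varphi'_j(c'_jc_it)=\alpha(c';\varphi')(c_it).$$
This is the associativity axiom. Projections commute with $\alpha$ because $c_k(1)=1$ and deleting the index $n$ is a group homomorphism. ∎

*Remark.* By (3), a direction is read on the first lobe separating $t_a$ from $t_b$ and is then moved by the frames below that lobe. This is iterated operadic insertion, so (2) is the action of [KZ, Definition 4.1]. It has the same form as the cactus action on loops in a topological group [Sa2, H].

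## 3. Cacti are limits of intervals

A *$\delta$-model* of a cactus $c$ consists of little intervals $L_1,\dots,L_m$ and an increasing homeomorphism $\tau:I\to[-\infty,\infty]$ such that
$$|\theta L_k^{-1}\tau(t)-c_k(t)|<\delta\quad\text{for all }k\text{ and all }t\in I.\tag{4}$$

**Lemma 2.** *One can choose a $\delta$-model of $c$ continuously and $\Sigma_m$-equivariantly in $(c,\delta)\in\mathrm{PCact}(m)\times(0,\frac12]$.*

*Proof.* First we find one model. Suppose $1\prec\dots\prec m$ is admissible. For small $\eta>0$ put $y_k=\theta^{-1}\circ((1-\eta)c_k)$, so that $|y_k|<1/\eta$. The nondecreasing function $s_k=\sum_{i<k}\eta^{2i}y_i$ has a constant value $q_k$ on $J_k$. Set
$$L_k(x)=q_k+\eta^{2k}x,\qquad \tau=\sum_{k=1}^m\eta^{2k}y_k+\eta^{2m+2}\theta^{-1}.$$
The $L_k$ are little intervals when $\eta$ is small. For fixed $t\in(-1,1)$,
$$L_k^{-1}\tau(t)=y_k(t)+\eta^{-2k}(s_k(t)-q_k)+O(\eta).$$
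Let $\eta\to0$. The middle term vanishes on $J_k$. To the left of $J_k$ it is $\le0$, and $y_k(t)\to-\infty$. To the right it is $\ge0$, and $y_k(t)\to+\infty$. Thus $\theta L_k^{-1}\tau\to c_k$ pointwise on $I$. These functions are monotone and the limit is continuous, so the convergence is uniform. Hence $\delta$-models exist.

Next, for fixed $k$ and $t\in(-1,1)$, condition (4) has the form
$$L_k(x_-)<\tau(t)<L_k(x_+),$$
where $x_\pm\in[-\infty,\infty]$ depend only on $c_k(t)$ and $\delta$. These inequalities are linear in $(L,\tau)$, or vacuous. So the $\delta$-models of $c$ form a convex set.

A model for $(c,\delta)$ is also a model for all nearby pairs. A partition of unity therefore gives a continuous choice, and averaging over $\Sigma_m$ makes it equivariant. ∎

We need one property of models. If $c_k$ has the constant value $z$ on $J_j$, then
$$|\theta L_k^{-1}L_j(x)-z|<\delta\quad\text{whenever }|\theta(x)|\le1-\delta.\tag{5}$$
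To see this, put $t=\tau^{-1}L_j(x)$. Then (4) for $j$ gives $t\in J_j$, and (4) for $k$ gives (5).

Suppose $J_k$ lies to the left of $J_j$ and $\delta\le\frac12$. Then $z=1$, so (5) gives $L_k^{-1}L_j(x)>1$ for $x\in I$. That is,
$$J_k\text{ lies to the left of }J_j\ \Longrightarrow\ L_k(I)\text{ lies to the left of }L_j(I).\tag{6}$$

Fix a choice as in Lemma 2, and define
$$\lambda_\delta:\mathrm{PCact}(m)\to\mathrm{Ov}(m),\qquad\lambda_\delta(c)=[L(c,\delta),\prec],$$
where $\prec$ is any admissible order. By (6), this is independent of the order. It is equivariant, and it is continuous in $(c,\delta)$ by the closed cover used in §2. Put $\lambda=\lambda_{1/2}$.

## 4. The cactus action is the limit of Budney's action

**Proposition 3.** *The maps $\mathrm{ev}\,\beta(\lambda(c);f)$ and $\alpha(c;\mathrm{ev}f)$ from $\mathrm{PCact}(m)\times_{\Sigma_m}\mathcal K^m$ to $T_n$ are homotopic.*

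We first widen the tube, so that knots can be rescaled in all directions. Let $\mathcal K'$ be the space of smooth self-embeddings of $\mathbb R^d$ that are the identity for $|x_1|\ge1$, with the topology of $C^1$ convergence on compact sets. The formulas for $\beta$ and $\mathrm{ev}$ make sense on $\mathcal K'$.

For $0\le s\le1$, embed the open tube in $\mathbb R^d$ by
$$h_s(x_1,x')=\Big(x_1,\ \frac{x'}{1-s|x'|^2}\Big).$$
Each $h_s$ is the identity to first order along the axis, and $h_1$ is a diffeomorphism onto $\mathbb R^d$. The map $\kappa:\mathcal K\to\mathcal K'$ given by $\kappa(f)=h_1fh_1^{-1}$ commutes with $\beta$. Moreover, $\mathrm{ev}(h_sf)$ is a homotopy from $\mathrm{ev}$ to $\mathrm{ev}\circ\kappa$. So it suffices to prove Proposition 3 for $\mathcal K'$.

The two cases in the next lemma are the two cases of (3).

**Lemma 4.** *Let $f^\nu\to f$ in $\mathcal K'$, let $t\in\Delta^n$, and write $\mathrm{ev}(f)(t)=(u,A)$. Let $x^\nu_1,\dots,x^\nu_n\in\mathbb R^d$ be distinct points with $\theta(x^\nu_a)\to t_ae$. Then $Df^\nu(x_a^\nu)\to A_a$, and*
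$$\operatorname{dir}(f^\nu x^\nu_a,f^\nu x^\nu_b)\to\begin{cases}A_a\cdot w&\text{if }t_a=t_b\text{ and }\operatorname{dir}(x^\nu_a,x^\nu_b)\to w,\\ u_{ab}&\text{if }t_a<t_b.\end{cases}$$

*Proof.* If $|t_a|<1$, then $x_a^\nu\to\theta^{-1}(t_a)$. If $t_a=\pm1$, then $x^\nu_a$ tends to infinity in the direction $\pm e$, where $f^\nu$ is the identity. This gives the claim about derivatives, and the case $t_a=t_b=\pm1$.

If $t_a=t_b\in(-1,1)$, integrate $Df^\nu$ along the segment from $x^\nu_a$ to $x^\nu_b$. This gives $f^\nu x^\nu_b-f^\nu x^\nu_a=(A_a+o(1))(x^\nu_b-x^\nu_a)$.

If $-1<t_a<t_b<1$, the two image points converge to the distinct points that define $u_{ab}$. In the remaining case, $t_a<t_b$ and at least one of the image points escapes to infinity. The direction then tends to $e=u_{ab}$. ∎

*Proof of Proposition 3.* For $0\le r\le1$, define $\beta_r$ on $\mathcal K'$ by formula (1), with $L_k\times\mathrm{id}$ replaced by $L_k\times\ell_k^{\,r}\,\mathrm{id}$, where $\ell_k$ is the slope of $L_k$. This is well defined because embeddings supported in slabs with disjoint interiors commute. We have $\beta_0=\beta$, while $\beta_1$ conjugates by the homotheties $\Lambda_k(x)=L_k(0)e+\ell_kx$.

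Let $(L,\tau)$ be the chosen $\delta$-model of $c$. Define
$$\Phi_\delta(c;f)(t)=\begin{cases}\mathrm{ev}\big(\beta_1(\lambda_\delta(c);f)\big)(\theta\tau t)&\text{if }0<\delta\le\frac12,\\ \alpha(c;\mathrm{ev}f)(t)&\text{if }\delta=0.\end{cases}$$
Taking $\tau$ at $\delta=\frac12$, the formula
$$\mathrm{ev}\big(\beta_r(\lambda(c);f)\big)\big((1-r)t+r\,\theta\tau t\big)$$
is a homotopy from $\mathrm{ev}\,\beta(\lambda(c);f)$ to $\Phi_{1/2}$. All these maps take values in $T_n$ and are $\Sigma_m$-invariant. It remains to show that $\Phi$ is jointly continuous at $\delta=0$.

Let $(c^\nu,f^\nu,t^\nu,\delta^\nu)\to(c,f,t,0)$ with $\delta^\nu>0$. We may pass to subsequences freely. Since $\Phi$ is continuous for $\delta>0$, we may also assume that $t^\nu$ is interior to $\Delta^n$. After relabelling, assume that $1\prec\dots\prec m$ is admissible for every $c^\nu$, and hence for $c$. The chosen models of the $c^\nu$ are models of $c$ with error tending to zero.

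We suppress the index $\nu$ on $L_k,\Lambda_k,\tau$ and on the following objects:
$$F_k=\Lambda_kf^\nu_k\Lambda_k^{-1},\qquad x^k_a=\Lambda_k^{-1}F_{k+1}\cdots F_m(\tau t^\nu_a).$$
Thus $x^k_a$ is the point that is fed to $f_k^\nu$.

*Step 1. If $k<j$ and $c_k$ has the value $z$ on $J_j$, then $\theta\Lambda_k^{-1}\Lambda_j\to ze$ uniformly on bounded sets.*

Write $\Lambda_k^{-1}\Lambda_j(x)=qe+\ell x$. By (5), $\theta(q+\ell x)\to z$ for every real $x$. If $|z|<1$, this forces $q\to\theta^{-1}(z)$ and $\ell\to0$. If $z=\pm1$, it forces $q\to\pm\infty$. It also forces $\ell/q\to0$, since for each $x$ the number $q+\ell x$ eventually has the sign of $q$. The claim follows in both cases.

*Step 2. We have $\theta(x^k_a)\to c_k(t_a)e$.*

Use downward induction on $k$. After passing to a subsequence, each $x^j_a$ lies either always or never in the slab $|x_1|<1$. If no $x^j_a$ with $j>k$ lies in the slab, then $x^k_a=L_k^{-1}\tau(t^\nu_a)$, and (4) gives the claim.

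Otherwise take the least such $j$. Then
$$x^k_a=\Lambda_k^{-1}\Lambda_j\big(f^\nu_j(x^j_a)\big).$$
By induction, $\theta(x^j_a)\to c_j(t_a)e$. The first coordinate of $x^j_a$ is bounded, so $|c_j(t_a)|<1$. Hence $t_a\in J_j$, and both $x^j_a$ and $f^\nu_j(x^j_a)$ converge in $\mathbb R^d$. Step 1 now gives the claim.

*Step 3. The limit is the product.*

Take $\varphi_k=\mathrm{ev}f_k$ in Lemma 1. Consider the points $F_k\cdots F_m(\tau t^\nu_a)$, framed by the derivatives $D(F_k\cdots F_m)(\tau t_a^\nu)$. We claim that their directions and frames converge to $(w^k,B^k)$.

For $k=m+1$, the points lie in order on the axis and have identity frames, so the claim holds. Suppose it holds for $k+1$. Homotheties preserve directions, so $\operatorname{dir}(x^k_a,x^k_b)\to w^{k+1}_{ab}$. Applying $F_k$ replaces these directions by $\operatorname{dir}(f^\nu_kx^k_a,f^\nu_kx^k_b)$. It multiplies the frames on the left by $Df^\nu_k(x^k_a)$. By Step 2, Lemma 4 applies at $c_kt$, and its conclusion is exactly the recursion (3).

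For $k=1$, the claim says that $\Phi_{\delta^\nu}(c^\nu;f^\nu)(t^\nu)\to\Phi_0(c;f)(t)$. ∎

## 5. Proof of (b) and (c)

We use four classical facts. Write $B_m$ for the braid group.

* **(F1)** The projection $\mathcal C_2(m)\to\mathrm{Ov}(m)$ is a homotopy equivalence [B2, Proposition 2.6]. So $\mathrm{Ov}(m)/\Sigma_m$ is a $K(B_m,1)$.
* **(F2)** The space $\mathrm{PCact}(m)$ deformation retracts equivariantly onto $\mathrm{Cact}^1(m)$, which is a finite regular CW complex with a free cellular $\Sigma_m$-action [Sa2, §4]. The quotient is a $K(B_m,1)$ [MS, Theorem 8.1; K, §3].
* **(F3)** A continuous surjection of compact polyhedra with contractible fibres is a homotopy equivalence [L].
* **(F4)** Every surjective endomorphism of $B_m$ is an isomorphism, because $B_m$ is finitely generated and residually finite [KT, Chapter 1].

Record the endpoints of the intervals and the lengths of their pairwise overlaps, signed according to $\prec$. This embeds $\mathrm{Ov}(m)$ as a semialgebraic set with a free linear $\Sigma_m$-action. The subset $\mathrm{Ov}^1(m)$ is compact and semialgebraic, hence a compact polyhedron. All our spaces of operations thus have the equivariant homotopy type of free $\Sigma_m$-CW complexes. So an equivariant map between them that is a homotopy equivalence has an equivariant homotopy inverse.

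Suppose $p[L,\prec]=c$. Then $J_k\subset L_k(I)$ for every $k$. Also $\prec$ is admissible for $c$, because a label lower than $j$ is invisible over $L_j(I)$.

**The map $p$ is an equivalence.** Let $c\in\mathrm{Cact}^1(m)$. The intervals $\overline{J_k}$, in any admissible order, define one point of $p^{-1}(c)$. Starting from any point of this fibre, shrink each $L_k(I)$ linearly to $\overline{J_k}$ and keep the order. This creates no overlaps, so it is well defined. It does not change the view from above. Hence the fibre is contractible, and (F3) and (F2) apply.

**The inclusion is equivariantly homotopic to $\lambda p$.** Let $c=p[L,\prec]$ and write $\lambda(c)=[L',\prec]$. Suppose $L_k(I)$ and $L_j(I)$ have disjoint interiors, with $L_k(I)$ on the left. Then $J_k$ lies to the left of $J_j$, so by (6), $L'_k(I)$ lies to the left of $L'_j(I)$. Therefore
$$[(1-s)L+sL',\prec],\qquad0\le s\le1,\tag{7}$$
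does not depend on the representative $\prec$. It is the required homotopy.

**The inclusion is an equivalence.** As in [KZ], we compare braid generators. Tile $I$ by $m$ equal intervals. Stretch the $k$th interval underneath the $(k+1)$st until its length has doubled. Slide the upper interval to the left end of the lower one. Then shrink the lower interval to its right half.

This is a loop in $\mathrm{Ov}^1(m)/\Sigma_m$, and it is the projection of the standard half twist of two adjacent little squares. By (F1), these loops generate $\pi_1(\mathrm{Ov}(m)/\Sigma_m)$. By (7), the map $\lambda/\Sigma_m$ is therefore surjective on $\pi_1$. By (F1), (F2) and (F4), it is a homotopy equivalence. Hence so are $\lambda$, the composite $\lambda p$, and the inclusion. This proves (b).

**Compatibility.** The homotopy (7) and Proposition 3 give $\Sigma_m$-invariant homotopies
$$\mathrm{ev}\,\beta(x;f)\ \simeq\ \mathrm{ev}\,\beta(\lambda p(x);f)\ \simeq\ \alpha(p(x);\mathrm{ev}f).$$
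This is the first assertion of (c).

By (b) and (F1), there are equivariant equivalences
$$\mathcal C_2(m)\to\mathrm{Ov}(m)\to\mathrm{Ov}^1(m)\to\mathrm{PCact}(m).$$
Along them, $\mathrm{ev}$ commutes with the two actions up to $\Sigma_m$-invariant homotopy. For an algebra $X$ over an $E_2$-operad $\mathcal O$, the product and the Browder bracket are induced by $\mathcal O(2)\times X^2\to X$. The Dyer–Lashof operations are induced by $\mathcal O(m)\times_{\Sigma_m}X^m\to X$ for $m$ prime [C]. So $\mathrm{ev}_*$ preserves all of them. ∎
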